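\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\bG}{\mathbf{G}}
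\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\clB}{\overline{\mathrm{B}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\dpe}{\coloneqq}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\asL}{\text{a.s.\ and }\rL^1}
\DeclareMathOperator{\Leb}{Leb}

\title{A short proof of the law of large numbers for greedy animals and paths
in an ergodic environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scatter masses in $\R^d$, $d\ge2$, according to a stationary ergodic marked point
process. Verges showed that, as soon as its expectation grows at most linearly, the
largest mass of an animal or a path with prescribed length and endpoints obeys a
locally uniform law of large numbers. We give a short proof of this theorem. It is the
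same for animals and for paths, and its only inputs are the ergodic theorems of Kingman
and Wiener. The main observation is that a nearly optimal mass can be collected in a
tube of bounded radius, and that a random translate of such a tube misses most of the
mass of any set given in advance. The proof also removes the requirement that the
endpoints be collinear with the origin, and it covers penalized animals.
\end{abstract}

\section{Introduction}

\subsection{Context}

Attach a nonnegative random mass to each site of $\Z^d$, and look for the heaviest
connected set of $n$ sites containing the origin, or for the heaviest self-avoiding path
with $n$ sites issued from it. These are the \emph{greedy lattice animals and paths} of
Cox, Gandolfi, Griffin and Kesten \cite{CGGK93,GK94}. For i.i.d.\ masses with a light
enough tail, the maximal mass divided by $n$ tends to a constant, by Gandolfi and Kesten
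\cite{GK94} and, under a weaker tail condition, by Martin \cite{Mar02}. Both proofs go
through concentration inequalities. A continuous version of the paths, in a Poisson
environment, is due to Gou\'er\'e and Marchand \cite{GM08}.

In 2024, Verges \cite{Ver24} dispensed with independence. His law of large numbers holds
for every stationary ergodic marked point process for which the expected maximal mass is
at most linear. It also allows both endpoints to be prescribed, provided they lie on a
line through the origin. The theorem is of use even for i.i.d.\ masses: Baslingker,
Spivak and Vir\'ag \cite{BSV26} recently found the exact tail condition for linear
growth, and they rely on Verges' work to pass from linear growth to convergence.

The purpose of this note is to
\begin{enumerate}
\item give a short and self-contained proof of Verges' theorem;
\item show, by the same proof, that the endpoints may be arbitrary.
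\end{enumerate}

\subsection{Framework}

The model and most of the notation are those of \cite{Ver24}. We work in $\R^d$,
$d\ge2$, with an arbitrary norm $\norm{\cdot}$. Its open and closed balls are written
$\B(x,r)$ and $\clB(x,r)$, and $\dd(x,A)$ is the distance from a point to a set.

\paragraph{Point processes.}
Write $\bN$ for the space of locally finite counting measures on $\R^d\times(0,\infty)$,
with its usual $\sigma$-algebra. For $z\in\R^d$, the shift $T_z:\bN\to\bN$ moves each
atom $(x,t)$ to $(x+z,t)$. The environment is a random element $\cN$ of $\bN$ which is
\emph{stationary} (its law is preserved by every $T_z$) and \emph{simple} (almost
surely, distinct atoms have distinct positions in $\R^d$). The set of these positions is
$\cN^*$, and the \emph{mass} of $A\subseteq\R^d$ is
\[
\m(A)\dpe\sum_{(x,t)\text{ atom of }\cN,\ x\in A}t .
\]

\paragraph{Continuous paths and animals.}
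A \emph{path} is a finite sequence $(x_0,\dots,x_r)$ in $\R^d$, and its length is
$\sum_i\norm{x_{i+1}-x_i}$. An \emph{animal} is a finite connected graph with vertices
in $\R^d$, and its length is the sum of $\norm{x-y}$ over its edges $\{x,y\}$. In both
cases the length of $\xi$ is written $\norm{\xi}$. In set-theoretic expressions, $\xi$
stands for its set of vertices, so a vertex visited several times counts once in
$\m(\xi)$.

Among the paths of length at most $\ell$, those issued from $0$ form the set
$\cP(\ell)$, and those going from $x$ to $y$ form $\cP(x\lr y,\ell)$. Among the animals
of length at most $\ell$, those having $0$ as a vertex form $\cA(\ell)$, and those having
$x$ and $y$ as vertices form $\cA(x\lr y,\ell)$.

\paragraph{The processes.}
The letter $\cG$ stands for $\cP$ or $\cA$, and $\rG$ accordingly for $\rP$ or $\rA$.
We study
\[
\rG(\ell)\dpe\sup_{\xi\in\cG(\ell)}\m(\xi)
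\qquad\text{and}\qquad
\rG(x\lr y,\ell)\dpe\sup_{\xi\in\cG(x\lr y,\ell)}\m(\xi).
\]
There is also a penalized model. Fix $q\in[0,\infty]$ and put
$\pi(\xi)\dpe q\,\#(\xi\setminus\cN^*)$, with $\infty\cdot0=0$. Let $\cA^*(\ell)$
consist of the empty animal and of the animals with $\norm{\xi}+\dd(0,\xi)\le\ell$. Let
$\cA^*(x\lr y,\ell)$ consist of the empty animal and of those with
$\norm{\xi}+\dd(x,\xi)+\dd(y,\xi)\le\ell$. The suprema of $\m(\xi)-\pi(\xi)$ over these
two sets are $\rA^{(q)}(\ell)$ and $\rA^{(q)}(x\lr y,\ell)$.

\subsection{Main results}

The hypotheses are exactly those of \cite{Ver24}.

\begin{Assumption}\label{ass:erg}
The law of $\cN$ is ergodic under the group $(T_z)_{z\in\R^d}$.
\end{Assumption}

\begin{Assumption}\label{ass:mom}
The constant $\bM\dpe\sup_{\ell\ge1}\E[\rA(\ell)]/\ell$ is finite.
\end{Assumption}

Put $\cY\dpe\{(x,y,\ell)\in\R^d\times\R^d\times(0,\infty):\norm{x-y}<\ell\}$.

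\begin{Theorem}\label{thm:main}
Under Assumptions~\ref{ass:erg} and~\ref{ass:mom}, for each $\cG\in\{\cP,\cA\}$ there is
a nonrandom, even and concave function $\bG:\B(0,1)\to[0,\bM]$ such that
\begin{equation}\label{eq:main}
\sup_{(x,y,\ell)\in K}
\left|\frac{\rG(Lx\lr Ly,L\ell)}{L}-\ell\,\bG\Bigl(\frac{x-y}{\ell}\Bigr)\right|
\xrightarrow[L\to\infty]{\asL}0
\end{equation}
whenever $K\subseteq\cY$ is compact, and
\begin{equation}\label{eq:main2}
\frac{\rG(L)}{L}\xrightarrow[L\to\infty]{\asL}\bG(0).
\end{equation}
\end{Theorem}

\begin{Theorem}\label{thm:pen}
For every $q\in[0,\infty]$, Theorem~\ref{thm:main} remains true with $\rA^{(q)}$ in
place of $\rG$, for a limit function $\mathbf A^{(q)}$.
\end{Theorem}

Theorems~1.3 and~1.4 of \cite{Ver24} are the special cases in which every
$(x,y,\ell)\in K$ has $x$ and $y$ collinear and $\norm{x},\norm{y},\ell\le1$.

\subsection{Outline of the paper}

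We take two classical results for granted; both are in \cite[Chapter~10]{Kal02}.

\begin{Theorem}[Kingman \cite{Kin68}]\label{thm:kingman}
Let $\theta$ be a measure-preserving map of a probability space, and let $(X_n)_{n\ge1}$
be nonnegative random variables with $X_{k+n}\ge X_k+X_n\circ\theta^k$ for all
$k,n\ge1$. If $\gamma\dpe\sup_n\E[X_n]/n$ is finite, then $X_n/n$ converges almost
surely and in $\rL^1$ to a random variable of expectation $\gamma$.
\end{Theorem}

\begin{Theorem}[Wiener \cite{Wie39}]\label{thm:wiener}
Let $E\subseteq\bN$ be measurable and $Q=\prod_{i=1}^d[a_i,b_i]$. Under
Assumption~\ref{ass:erg}, almost surely,
\[
L^{-d}\Leb\{z\in LQ: T_{-z}\cN\in E\}\xrightarrow[L\to\infty]{}\Pb(\cN\in E)\Leb(Q).
\]
\end{Theorem}

The box $Q$ need not contain the origin. The Appendix recalls how this follows from the
textbook statement.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:lln}. The obstacle is that two
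animals which are glued together may share atoms, so that $\rG$ is not superadditive.
Superadditivity is restored if we count only the mass lying in the slab between the
endpoints, and Kingman's theorem then provides a growth rate $g(u)$ for each velocity
$u\ne0$. We have to show that nothing is gained by counting the mass outside the slab.

The key step, Lemma~\ref{lem:avoid}, says that the rate $g(u)$ can still be achieved at
scale $L$ after deleting any finite set of mass $O(L)$, even one chosen with full
knowledge of the environment. Hence any animal or path $\xi$ can be prolonged at both
ends, collecting \emph{new} mass at rate $g(u)$, until $\xi$ lies inside the slab of the
prolonged object. The rate of the whole is at most $g(u)$, and therefore so is the rate
of $\xi$. The same lemma gives the concavity of the limit, and uniformity follows from
monotonicity.

Section~\ref{sec:pen} checks that the argument applies to penalized animals.

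\subsection{Related works}

\paragraph{The original proof.}
To our knowledge, the only earlier proof is the one in \cite{Ver24}. There, overlaps are
prevented by confining the animals. The law of large numbers is obtained first inside
\emph{diamonds} (intersections of two cones), from a two-sided version of the theorem of
Akcoglu and Krengel \cite{AK81} proved for the occasion. It is then transferred to
\emph{antidiamonds} (complements of two cones), and made uniform. Finally the confinement
is lifted, by a projection argument for animals and by a decomposition into cylinder
paths for paths. Lemma~\ref{lem:avoid}, which we have not found in the literature, makes
the cones, the two-sided ergodic theorem and both final arguments unnecessary.

\paragraph{Borrowed ideas.}
Placing an animal between two others and subtracting their masses is Verges' device
\cite[Lemma~2.3]{Ver24}. He applies it to animals confined to an antidiamond, and we
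apply it to all of them. The passage from pointwise to uniform convergence through a
finite net is also in \cite{Ver24}. Slab restrictions appear in \cite{GK94,Mar02}, and
go back to the cylinder passage times of Hammersley and Welsh \cite{HW65}. Using the
multiparameter ergodic theorem to move the base point in a subadditive limit, as in
Lemma~\ref{lem:upper}, is standard in stochastic homogenization; see
\cite[Lemma~4.3]{See19} and the references given there.

\paragraph{Special environments.}
Applications to lattice masses and to Poisson and determinantal processes are worked out
in \cite{Ver24}. Finer properties of the Poisson case, including the boundary
$\norm{x-y}=\ell$, are studied in \cite{Ver24b}. We do not return to these questions.

\subsection{Notations}

If $X$ is a function of $\cN$, then $X[\eta]$ is its value in the environment
$\eta\in\bN$. An event defined in terms of $\cN$ is identified with the corresponding
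subset of $\bN$. The complement of $F$ in $\R^d$ is $F^c$. The symbols $O$ and $o$ refer
to $L\to\infty$, and the implicit constants may depend on the realization of $\cN$. The
probability space is assumed complete.

\section{LLN for greedy animals and paths}\label{sec:lln}

Assumptions~\ref{ass:erg} and~\ref{ass:mom} are in force, and $\cG\in\{\cP,\cA\}$ is
fixed. For a Borel set $D\subseteq\R^d$ and $\norm{x-y}\le\ell$, put\footnote{This is a
measurable function of $\cN$. It is a supremum over those finite sets of atoms which are
covered by an element of $\cG(x\lr y,\ell)$. There are countably many such sets, and the
$k$-tuples that can be covered form a $\sigma$-compact subset of $(\R^d)^k$.}
\begin{equation}\label{eq:GD}
\rG_D(x\lr y,\ell)\dpe\sup\{\m(\xi\cap D):\xi\in\cG(x\lr y,\ell)\}.
\end{equation}
Thus $\xi$ may leave $D$, but it collects nothing outside. This quantity is nonnegative,
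symmetric in $x$ and $y$, and nondecreasing in $D$ and $\ell$. It has three further
elementary properties.

\paragraph{Gluing.}
An element of $\cG(x\lr y,\ell)$ and an element of $\cG(y\lr z,\ell')$, glued at $y$,
form an element of $\cG(x\lr z,\ell+\ell')$. Hence
\begin{equation}\label{eq:glue}
\rG_D(x\lr y,\ell)+\rG_{D'}(y\lr z,\ell')\le\rG_{D\cup D'}(x\lr z,\ell+\ell')
\qquad\text{if }D\cap D'=\emptyset.
\end{equation}
Gluing on two segments which collect nothing, we get in particular
\begin{equation}\label{eq:mono}
\rG_D(x\lr y,\ell)\le\rG_D(x'\lr y',\ell')
\qquad\text{if }\ell'\ge\ell+\norm{x-x'}+\norm{y-y'}.
\end{equation}

\paragraph{Translation.} For every $z\in\R^d$,
\begin{equation}\label{eq:shift}
\rG_D(x\lr y,\ell)[T_{-z}\cN]=\rG_{z+D}(z+x\lr z+y,\ell).
\end{equation}

\paragraph{Size.}
The vertices of any $\xi\in\cG(x\lr y,\ell)$ are those of an animal of length at most
$\ell$ containing $x$. Hence
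\begin{equation}\label{eq:size}
\xi\subseteq\clB(x,\ell),\qquad\text{and}\qquad
\E[\rG_D(x\lr y,\ell)]\le\bM\ell\quad\text{for }\ell\ge1.
\end{equation}
Also $\rG_D(x\lr y,\ell)\le\rA(\ell+\norm{x})$, so almost surely all these suprema are
finite.

\subsection{Pointwise convergence for distinct endpoints}\label{sub:pointwise}

\begin{Proposition}\label{prop:pointwise}
For each $u\in\B(0,1)\setminus\{0\}$ there is a constant $g(u)$ such that, for every
$x\in\R^d$ and $\ell>0$,
\[
\frac{\rG(Lx\lr L(x+\ell u),L\ell)}{L}\xrightarrow[L\to\infty]{\asL}\ell g(u).
\]
\end{Proposition}

Fix $u$, and a linear form $f$ on $\R^d$ with $f(u)=1$. For $x\in\R^d$ and $t>0$, define
a slab and the mass that can be collected in it by
\[
H(x,t)\dpe\{z\in\R^d:0<f(z-x)\le t\},\qquad
\rS_D(x,t)\dpe\rG_{D\cap H(x,t)}(x\lr x+tu,t).
\]
We drop the index $D$ when $D=\R^d$.

\paragraph{The constant.}
For an integer $\rho\ge1$, consider the tube $C_\rho\dpe\R u+\clB(0,\rho)$, and let
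$C_\infty\dpe\R^d$. The slab $H(0,s+t)$ is the disjoint union of $H(0,s)$ and $H(su,t)$,
and $su+C_\rho=C_\rho$. So \eqref{eq:glue} and \eqref{eq:shift} give, for every
$\rho\le\infty$,
\[
\rS_{C_\rho}(0,s+t)\ge\rS_{C_\rho}(0,s)+\rS_{C_\rho}(0,t)[T_{-su}\cN].
\]
By \eqref{eq:size}, Theorem~\ref{thm:kingman} applies with $\theta=T_{-u}$. Its
conclusion extends from integer to real $t$, because $\rS_{C_\rho}(0,t)$ is
nondecreasing in $t$. Thus
\begin{equation}\label{eq:Y}
\frac{\rS_{C_\rho}(0,t)}{t}\xrightarrow[t\to\infty]{\asL}Y_\rho,
\qquad\text{where}\quad
\E[Y_\rho]=\sup_{n\ge1}\frac{\E[\rS_{C_\rho}(0,n)]}{n}\le\bM.
\end{equation}
We do not need to know whether $Y_\rho$ is constant. Set $g=g(u)\dpe\E[Y_\infty]$. For
finite $\rho$, every element of $\cG(0\lr\rho u,\rho)$ lies in
$\clB(0,\rho)\subseteq C_\rho$, so $\rS_{C_\rho}(0,\rho)=\rS(0,\rho)$. Therefore
\begin{equation}\label{eq:tubes}
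\E[Y_\rho]\ge\frac{\E[\rS(0,\rho)]}{\rho}\xrightarrow[\rho\to\infty]{}g.
\end{equation}

\paragraph{Moving the base point.}
Since $\norm{u}<1$ and $f(u)=1$, there is a closed cube $Q$ with centre $u$ and positive
volume on which $\norm{\cdot}\le1$ and $f\ge0$. For all $r,t>0$ and all $D$,
\begin{equation}\label{eq:nest}
\rS_D(z,t)\le\rS_D(x,t+2r)\qquad\text{if }z\in x+rQ.
\end{equation}
To see this, write $z=x+rw$ and note that both $w$ and $2u-w$ belong to $Q$. The two
starting points differ by $rw$ and the two end points by $r(2u-w)$, and each of these
vectors has norm at most $r$. Moreover $0\le f(w)\le2$, so $H(z,t)\subseteq H(x,t+2r)$.
Now \eqref{eq:nest} follows from \eqref{eq:mono}.

\medskip
Call a family $(F_L)_{L>0}$ of finite subsets of $\R^d$ \emph{light} if $\m(F_L)=O(L)$.
The proposition rests on the following two lemmas.

\begin{Lemma}\label{lem:upper}
Let $x\in\R^d$ and $\ell>0$. Almost surely, $\rS(Lx,L\ell)\le L\ell g+o(L)$.
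\end{Lemma}

\begin{Lemma}\label{lem:avoid}
Let $x\in\R^d$ and $\ell>0$. Almost surely, every light family $(F_L)$ satisfies
\[
\rS_{F_L^c}(Lx,L\ell)\ge L\ell g-o(L).
\]
\end{Lemma}

In Lemma~\ref{lem:avoid} the exceptional event does not depend on the family. The sets
$F_L$ may therefore depend on $\cN$ in any way, measurable or not.

\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
Put $y\dpe x+\ell u$. Since $\rG(Lx\lr Ly,L\ell)\ge\rS(Lx,L\ell)$, the almost sure lower
bound is Lemma~\ref{lem:avoid} with $F_L=\emptyset$.

For the upper bound, choose $R$ such that $|f|<R$ on $\clB(0,\ell)$, and put
$x'\dpe x-Ru$. Let $\xi\in\cG(Lx\lr Ly,L\ell)$. The three sets
\[
H(Lx',LR)\setminus\xi,\qquad\xi,\qquad H(Ly,LR)\setminus\xi
\]
are pairwise disjoint. They are contained in $H(Lx',L(\ell+2R))$; for the middle one,
this is because $\xi\subseteq\clB(Lx,L\ell)$. Two applications of \eqref{eq:glue} give
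\begin{equation}\label{eq:insert}
\rS_{\xi^c}(Lx',LR)+\m(\xi)+\rS_{\xi^c}(Ly,LR)\le\rS(Lx',L(\ell+2R)).
\end{equation}
In particular,
\begin{equation}\label{eq:dom}
\rG(Lx\lr Ly,L\ell)\le\rS(Lx',L(\ell+2R)).
\end{equation}
For each $L$, choose $\xi_L\in\cG(Lx\lr Ly,L\ell)$ with
$\m(\xi_L)\ge\rG(Lx\lr Ly,L\ell)-1$. Almost surely the family $(\xi_L)$ is light, by
\eqref{eq:dom} and Lemma~\ref{lem:upper}. Take $\xi=\xi_L$ in \eqref{eq:insert}, and
apply Lemma~\ref{lem:avoid} to the two outer terms on the left and
Lemma~\ref{lem:upper} to the right-hand side. Almost surely,
\[
\rG(Lx\lr Ly,L\ell)\le L(\ell+2R)g-2LRg+o(L)=L\ell g+o(L).
\]

Finally, the right-hand side of \eqref{eq:dom} has the law of $\rS(0,L(\ell+2R))$, which
converges in $\rL^1$ after division by $L$, by \eqref{eq:Y}. So
$\rG(Lx\lr Ly,L\ell)/L$ is uniformly integrable along every sequence $L\to\infty$, and
it converges in $\rL^1$ too.
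\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $\eps>0$. As $\E[Y_\infty]=g$, we have $\Pb(Y_\infty\le g)>0$. By \eqref{eq:Y}, there
is $t_0$ such that the event
\[
E\dpe\{\rS(0,t)\le(g+\eps)t\text{ for all }t>t_0\}
\]
has positive probability. By Theorem~\ref{thm:wiener}, almost surely, for all large $L$
there is a point $z\in L(x-\eps Q)$ with $T_{-z}\cN\in E$. Then $Lx\in z+\eps LQ$, so
\eqref{eq:nest} and \eqref{eq:shift} give, for large $L$,
\[
\rS(Lx,L\ell)\le\rS(z,L(\ell+2\eps))\le(g+\eps)(\ell+2\eps)L.
\]
Let $\eps\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avoid}]
Let $0<\eps<\ell/2$. By \eqref{eq:tubes}, there is a finite $\rho$ with
$\E[Y_\rho]>g-\eps$, and hence with $\Pb(Y_\rho>g-\eps)>0$. Write $C\dpe C_\rho$. By
\eqref{eq:Y}, there is $t_0$ such that the event
\[
E\dpe\{\rS_C(0,t)\ge(g-\eps)t\text{ for all }t>t_0\}
\]
has positive probability. Put $Z_L\dpe\{z\in L(x+\eps Q):T_{-z}\cN\in E\}$. By
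Theorem~\ref{thm:wiener}, almost surely $L^{-d}\Leb(Z_L)$ has a positive limit. The rest
of the argument is deterministic.

Take $L$ so large that $\Leb(Z_L)>0$ and $t\dpe(\ell-2\eps)L>t_0$. For $z\in Z_L$, we
have $\rS_{z+C}(z,t)\ge(g-\eps)t$ by \eqref{eq:shift}. Deleting a finite set $F$ costs at
most the mass of $F$ in the tube $z+C$. Together with \eqref{eq:nest}, this gives
\begin{equation}\label{eq:onez}
\rS_{F^c}(Lx,L\ell)\ge\rS_{F^c}(z,t)\ge(g-\eps)t-\m\bigl(F\cap(z+C)\bigr).
\end{equation}
We now average over $z\in Z_L$. A point $a$ belongs to $z+C$ if and only if $z\in a+C$.
The set $Z_L\cap(a+C)$ has diameter at most $2\eps L$ and lies within distance $\rho$ of
a line, so its volume is $O(L)$, uniformly in $a$. Hence, uniformly in $F$,
\[
\frac1{\Leb(Z_L)}\int_{Z_L}\m\bigl(F\cap(z+C)\bigr)\,\dd z
=\sum_{a\in F}\m(\{a\})\,\frac{\Leb\bigl(Z_L\cap(a+C)\bigr)}{\Leb(Z_L)}
=O(L^{1-d})\,\m(F).
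\]
For a light family, \eqref{eq:onez} thus yields
$\rS_{F_L^c}(Lx,L\ell)\ge(g-\eps)(\ell-2\eps)L-O(L^{2-d})$. The error term is $o(L)$
since $d\ge2$. Let $\eps\to0$ along a sequence.
\end{proof}

\begin{Remark}
This is the only place where $d\ge2$ is used, and the theorem does need it. For unit
masses on a Poisson process of intensity $1$ on the line, $\rP(L)/L\to1$ whereas
$\rP(0\lr0,L)/L\to1/2$.
\end{Remark}

\subsection{The limit function}\label{sub:limit}

For $\norm{v}<\ell$, the case $v=0$ included, and for $u\in\B(0,1)$, define
\[
\Phi(v,\ell)\dpe\limsup_{L\to\infty}\frac{\E[\rG(0\lr Lv,L\ell)]}{L},
\qquad\bG(u)\dpe\Phi(u,1).
\]
By \eqref{eq:size}, $0\le\Phi(v,\ell)\le\bM\ell$. Clearly
$\Phi(\lambda v,\lambda\ell)=\lambda\Phi(v,\ell)$ for $\lambda>0$, so that
$\Phi(v,\ell)=\ell\,\bG(v/\ell)$. Exchanging the endpoints and using stationarity shows
that $\bG$ is even. By Proposition~\ref{prop:pointwise}, $\bG(u)=g(u)$ for $u\ne0$, and
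\begin{equation}\label{eq:pointwise}
\frac{\rG(Lx\lr Ly,L\ell)}{L}\xrightarrow[L\to\infty]{\asL}\Phi(y-x,\ell)
\qquad\text{for all }(x,y,\ell)\in\cY\text{ with }x\ne y.
\end{equation}

\begin{Proposition}\label{prop:limit}
The function $\Phi$ is continuous, and $\bG$ is concave.
\end{Proposition}

\begin{proof}
\emph{Continuity.} By \eqref{eq:mono}, $\Phi(v,\ell)\le\Phi(v',\ell')$ whenever
$\ell'-\ell\ge\norm{v'-v}$. Fix $(v,\ell)$ and $\lambda>1$. Since $\norm{v}<\ell$, every
$(v',\ell')$ close enough to $(v,\ell)$ satisfies
\[
\ell'-\ell/\lambda\ge\norm{v'-v/\lambda}
\qquad\text{and}\qquad
\lambda\ell-\ell'\ge\norm{\lambda v-v'}.
\]
By homogeneity, $\lambda^{-1}\Phi(v,\ell)\le\Phi(v',\ell')\le\lambda\Phi(v,\ell)$ for
such pairs.

\emph{Concavity.} By homogeneity it suffices to show that
\begin{equation}\label{eq:super}
\Phi(v_1+v_2,\ell_1+\ell_2)\ge\Phi(v_1,\ell_1)+\Phi(v_2,\ell_2),
\end{equation}
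and by continuity we may suppose that $v_1$, $v_2$ and $v_1+v_2$ are nonzero. Choose
$\xi_L\in\cG(0\lr Lv_1,L\ell_1)$ with mass within $1$ of the supremum. By
\eqref{eq:glue},
\[
\rG\bigl(0\lr L(v_1+v_2),L(\ell_1+\ell_2)\bigr)
\ge\m(\xi_L)+\rG_{\xi_L^c}\bigl(Lv_1\lr L(v_1+v_2),L\ell_2\bigr).
\]
Almost surely $\m(\xi_L)=L\Phi(v_1,\ell_1)+o(L)$, by \eqref{eq:pointwise}, so $(\xi_L)$
is light. Lemma~\ref{lem:avoid}, with $u=v_2/\ell_2$, then bounds the last term from
below by $L\Phi(v_2,\ell_2)-o(L)$. Dividing by $L$ and applying \eqref{eq:pointwise} to
the left-hand side gives \eqref{eq:super}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:end}

For $p=(x,y,\ell)\in\cY$, abbreviate
\[
\Psi_L(p)\dpe\frac{\rG(Lx\lr Ly,L\ell)}{L},\qquad
\Psi(p)\dpe\Phi(y-x,\ell)=\ell\,\bG\Bigl(\frac{x-y}{\ell}\Bigr).
\]
For $p'=(x',y',\ell')$, write $p\prec p'$ if $\ell'>\ell+\norm{x-x'}+\norm{y-y'}$. This
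is an open condition, and it implies $\Psi_L(p)\le\Psi_L(p')$ by \eqref{eq:mono}.

Let $K\subseteq\cY$ be compact and $\eps>0$. Since $\Psi$ is continuous, for each
$p\in K$ there are $p^-,p^+\in\cY$, each with two distinct endpoints, such that
\[
p^-\prec p\prec p^+\qquad\text{and}\qquad|\Psi(p^\pm)-\Psi(p)|<\eps.
\]
Indeed, it is enough to decrease or increase $\ell$ slightly, and then to perturb $y$ if
$x=y$. The same pair $(p^-,p^+)$ serves for all points in a neighbourhood of $p$, so
finitely many pairs $(p_i^-,p_i^+)$ serve for the whole of $K$. Consequently, for every
$L$,
\[
\sup_{p\in K}|\Psi_L(p)-\Psi(p)|
\le\eps+\max_{i,\pm}|\Psi_L(p_i^\pm)-\Psi(p_i^\pm)|.
\]
By \eqref{eq:pointwise}, the maximum tends to $0$ almost surely and in $\rL^1$. As $\eps$
is arbitrary, \eqref{eq:main} follows.

It remains to prove \eqref{eq:main2}. We have
\begin{equation}\label{eq:free}
\cG(0\lr0,L)\subseteq\cG(L)\subseteq\bigcup_{\norm{y}\le1}\cG(0\lr Ly,L),
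\end{equation}
and hence, for every $\eps>0$,
\[
\Psi_L(0,0,1)\le\frac{\rG(L)}{L}\le\sup_{\norm{y}\le1}\Psi_L(0,y,1+\eps).
\]
Being even and concave, $\bG$ is maximal at $0$. By \eqref{eq:main}, the left-hand side
therefore tends to $\bG(0)$ and the right-hand side to $(1+\eps)\bG(0)$, almost surely
and in $\rL^1$. Letting $\eps\to0$ completes the proof. \qed

\section{LLN for penalized animals}\label{sec:pen}

We prove Theorem~\ref{thm:pen} by repeating Section~\ref{sec:lln} with $\cG=\cA^*$ and
$\rG=\rA^{(q)}$, the definition \eqref{eq:GD} being replaced by
\[
\rG_D(x\lr y,\ell)\dpe\sup\{\m(\xi\cap D)-\pi(\xi):\xi\in\cA^*(x\lr y,\ell)\}
\qquad(\norm{x-y}\le\ell).
\]
The empty animal makes this quantity nonnegative. Symmetry, monotonicity in $D$ and
$\ell$, and \eqref{eq:shift} are immediate. Four points need to be checked.

\paragraph{Gluing.}
Let $\xi\in\cA^*(x\lr y,\ell)$ and $\xi'\in\cA^*(y\lr z,\ell')$, with
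$\norm{x-y}\le\ell$ and $\norm{y-z}\le\ell'$. We claim that $\xi\cup\xi'$ is the vertex
set of an element of $\cA^*(x\lr z,\ell+\ell')$. If neither animal is empty, take in
each a vertex closest to $y$, and join these two vertices if they differ. The new edge
has length at most $\dd(y,\xi)+\dd(y,\xi')$, which proves the claim. If only $\xi'$ is
empty, the claim follows from $\dd(z,\xi)\le\dd(y,\xi)+\ell'$. The case where only $\xi$
is empty is symmetric, and the remaining one is trivial. Since
$\pi(\xi\cup\xi')\le\pi(\xi)+\pi(\xi')$, we obtain \eqref{eq:glue}, and \eqref{eq:mono}
with it.

\paragraph{Size.}
Joining $x$ and $y$ to their nearest vertices shows that each
$\xi\in\cA^*(x\lr y,\ell)$ is contained in an element of $\cA(x\lr y,\ell)$. This gives
\eqref{eq:size}, and also
\begin{equation}\label{eq:penlight}
\m(\xi)\le\rA(x\lr y,\ell).
\end{equation}

\paragraph{Nearly optimal animals.}
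The construction of $g$ and the proofs of Lemmas~\ref{lem:upper} and~\ref{lem:avoid} now
hold word for word. In the proofs of Propositions~\ref{prop:pointwise}
and~\ref{prop:limit}, the terms $\m(\xi)$ and $\m(\xi_L)$ become $\m(\xi)-\pi(\xi)$ and
$\m(\xi_L)-\pi(\xi_L)$. Lightness still refers to the unpenalized mass, so it needs a new
justification: almost surely $\m(\xi_L)=O(L)$, by \eqref{eq:penlight} and
Theorem~\ref{thm:main} for $\cA$.

\paragraph{Free endpoint.}
The first inclusion in \eqref{eq:free} is clear. For the second, given a nonempty
$\xi\in\cA^*(L)$, take for $Ly$ any vertex of $\xi$.

\medskip
Section~\ref{sec:lln} uses no other property of the model, so Theorem~\ref{thm:pen} is
proved. \qed

\appendix
\section*{Appendix: The ergodic theorem on boxes}

In \cite[Chapter~10]{Kal02}, the spatial ergodic theorem is stated for an increasing
sequence $(B_n)$ of bounded convex sets whose inradii tend to infinity. Under
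Assumption~\ref{ass:erg}, it says that the average over $B_n$ of
$z\mapsto\mathbf 1_E(T_{-z}\cN)$ tends almost surely to $\Pb(\cN\in E)$.

Taking $B_n=nQ$ gives Theorem~\ref{thm:wiener} along the integers when $Q$ has positive
volume and a corner at the origin. Real values of $L$ follow from
$\lfloor L\rfloor Q\subseteq LQ\subseteq\lceil L\rceil Q$, and boxes of zero volume are
trivial. For a general box, put $\sigma_c\dpe\mathbf 1_{[0,c]}$ if $c\ge0$ and
$\sigma_c\dpe-\mathbf 1_{[c,0]}$ if $c<0$. Then
$\mathbf 1_Q(z)=\prod_i(\sigma_{b_i}-\sigma_{a_i})(z_i)$ for almost every $z$. Expanding
the product writes $\mathbf 1_Q$ as a signed sum of indicators of boxes with a corner at
the origin, and the result follows by linearity.

\begin{thebibliography}{99}

\bibitem{AK81}
M.~A. Akcoglu and U.~Krengel.
Ergodic theorems for superadditive processes.
\emph{J. Reine Angew. Math.} 323:53--67, 1981.

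\bibitem{BSV26}
J.~Baslingker, D.~Spivak and B.~Vir\'ag.
Sharp integral condition for linear growth of greedy lattice animals.
arXiv:2611.24341, 2026.

\bibitem{CGGK93}
J.~T. Cox, A.~Gandolfi, P.~S. Griffin and H.~Kesten.
Greedy lattice animals I: Upper bounds.
\emph{Ann. Appl. Probab.} 3(4):1151--1169, 1993.

\bibitem{GK94}
A.~Gandolfi and H.~Kesten.
Greedy lattice animals II: Linear growth.
\emph{Ann. Appl. Probab.} 4(1):76--107, 1994.

\bibitem{GM08}
J.-B. Gou\'er\'e and R.~Marchand.
Continuous first-passage percolation and continuous greedy paths model: linear growth.
\emph{Ann. Appl. Probab.} 18(6):2300--2319, 2008.

\bibitem{HW65}
J.~M. Hammersley and D.~J.~A. Welsh.
First-passage percolation, subadditive processes, stochastic networks, and generalized
renewal theory.
In \emph{Bernoulli--Bayes--Laplace Anniversary Volume}, 61--110. Springer, 1965.

\bibitem{Kal02}
O.~Kallenberg.
\emph{Foundations of Modern Probability}, second edition. Springer, 2002.

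\bibitem{Kin68}
J.~F.~C. Kingman.
The ergodic theory of subadditive stochastic processes.
\emph{J. Roy. Statist. Soc. Ser. B} 30:499--510, 1968.

\bibitem{Mar02}
J.~B. Martin.
Linear growth for greedy lattice animals.
\emph{Stochastic Process. Appl.} 98(1):43--66, 2002.

\bibitem{See19}
B.~Seeger.
Homogenization of a stochastically forced Hamilton--Jacobi equation.
arXiv:1911.08377, 2019.

\bibitem{Ver24}
J.~Verges.
Law of large numbers for greedy animals and paths in an ergodic environment.
arXiv:2409.14773, 2024. Statement numbers refer to the arXiv text.

\bibitem{Ver24b}
J.~Verges.
Law of large numbers for greedy animals and paths in a Poissonian environment.
arXiv:2410.15771, 2024.

\bibitem{Wie39}
N.~Wiener.
The ergodic theorem.
\emph{Duke Math. J.} 5(1):1--18, 1939.

\end{thebibliography}

\end{document}
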